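\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\om}{\underline{\omega}}
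\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dlog}{dlog}

\title[Eisenstein--Kronecker series via the universal cover]{Eisenstein--Kronecker series via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz' two-variable $p$-adic Eisenstein measure, which Sprang recovered from the Poincar\'e bundle, lives on the ordinary locus of the modular curve. In the first part we extend it to all elliptic curves over $p$-adic rings, for every prime $p$, and show that it depends only on the reduction of the curve. In the second part we study the supersingular locus. There the Eisenstein--Kronecker numbers of all lifts of a given curve are the moments of one explicit measure. These measures form an equivariant map from an explicit representation of the $p$-adic quaternions to quaternionic automorphic forms. For odd $p$ we determine its kernel, and with it all linear congruences between Eisenstein--Kronecker series which hold along the supersingular Igusa variety.
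\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma\subseteq\CC$ be a lattice of covolume $\pi A$ and put $\langle z,w\rangle:=\exp((z\bar w-w\bar z)/A)$. For integers $k,r\geq 0$ and $s,t\in\CC\setminus\Gamma$, the normalized \emph{Eisenstein--Kronecker series} is
\begin{equation}\label{eq_EK}
\tilde e_{k,r+1}(s,t):=\frac{(-1)^{k+r}r!}{A^k}\sum_{\gamma\in\Gamma}\frac{(\bar s+\bar\gamma)^k}{(s+\gamma)^{r+1}}\langle\gamma,t\rangle ,
\end{equation}
where analytic continuation is needed unless $r>k+1$. If $s$ and $t$ are torsion points and $\Gamma$ varies, this is a nearly holomorphic modular form of weight $k+r+1$.

Katz \cite{Kat76} proved that such series are algebraic, and he interpolated them in both $k$ and $r$ by a measure on $\Zp\times\Zp$. Following the work of Bannai and Kobayashi on CM curves \cite{BK}, Sprang \cite{Spr} derived both results from the Poincar\'e bundle. He constructs algebraic Eisenstein--Kronecker series $E^{k,r+1}_{s,t}$ in $\Sym^{k+r+1}\HdR$ over an arbitrary base. He then shows that their unit root projections, summed over $t$, are the moments of a measure attached to a $p$-adic theta function. The method has been carried over to higher dimensions by Kings and Sprang \cite{KS25} and by Gamarra Segovia \cite{GS}. All these measures require ordinary reduction.

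At supersingular points the expansion of the Kronecker theta function on the formal group has unbounded coefficients, as Bannai and Kobayashi observed. For the holomorphic series, that is for $k=0$, Katz \cite{Kat81b} obtained congruences by using functions on the Tate module, regarded as a scheme, in place of continuous functions on $\Zp$. Graham, van Hoften and Howe \cite{GHH} developed this into a one-variable Eisenstein measure over the whole modular curve for $p>3$, and deduced one-variable families of quaternionic Eisenstein series. Kings and Sprang \cite{KS26} constructed non-ordinary $p$-adic $L$-functions for all totally imaginary fields. For elliptic curves their result again concerns $k=0$, and they note that their method does not seem to reach families in which both exponents vary. Andreatta and Iovita \cite{AI} do vary both exponents, but only near the ordinary locus.

In this paper we remove the hypothesis of ordinary reduction from the two-variable theorem. Our starting point is that \eqref{eq_EK} is a Mittag-Leffler series: it is the value at $s$ of a quasi-periodic function with a prescribed singularity. The same problem can be posed on the universal cover $\Et:=\varprojlim_{[p]}E$ of an elliptic curve over a $p$-adic ring, and there it always has a unique solution. So we take as \emph{test functions} the module $\Scal(E)$ of polar parts on $\Et$ along the Tate module, and we call a linear form on $\Scal(E)$ a \emph{measure}. A basis $(\omega,\eta)$ of $\HdR$ adapted to the Hodge filtration gives \emph{monomials} $\phi_{k,r}\in\Scal(E)$. Both $\Scal(E)$ and the monomials depend only on the $p$-divisible group of $E$.

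Let us describe the results. Fix coprime integers $N,D>1$ and any prime $p\nmid ND$. Let $R$ be a ring which is complete for an ideal $J\ni p$. Let $E/R$ be any elliptic curve, with nowhere vanishing sections $s\in E[N](R)$ and $t\in E^\vee[D](R)$.

\begin{thm*}
There is a measure $\mu_{s,t}$ on $\Scal(E)$, compatible with base change, such that
\[
\int\phi_{k,r}\,\dd\mu_{s,t}=E^{k,r+1}_{s,t}(\omega,\eta)\qquad\text{for all }k,r\geq0\text{ and all }(\omega,\eta).
\]
The pair $(\Scal(E),\mu_{s,t})$ depends only on the reduction of $(E,s,t)$ modulo $J$. If $E$ is ordinary and trivialized, then $C(\Zp\times\Zp,R)$ embeds in $\Scal(E)$, and $\sum_{t\neq 0}\mu_{s,t}$ restricts to the measure of Katz and Sprang. If $E$ has supersingular reduction and $R$ is $p$-torsion free, then $\mu_{s,t}$ is determined by its moments.
\end{thm*}

The details are in Theorem \ref{thm_measure} and Propositions \ref{prop_unique} and \ref{prop_Katz}. In particular, the Eisenstein--Kronecker numbers of one lift of a supersingular curve to characteristic zero determine those of all other lifts. Complex multiplication plays no role.

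In the second part we make the supersingular case explicit. Let $W:=W(\overline{\FF}_p)$, let $G$ be the Honda formal group of height two with coordinate $X$, and let $\DD$ be the quaternion division algebra over $\Qp$. All supersingular curves have the same module of test functions, namely the $p$-adically completed sum
\[
\Sbf=\widehat{\bigoplus}_{\alpha\in\ZZ[1/p],\ \alpha>0}\,W\cdot X^{-\alpha}.
\]
The group $\DD^\times$ acts on $\Sbf$ by substitution. It also acts on the set of quadruples $\xi=(E_0,s,t,\iota)$, where $E_0/\overline{\FF}_p$ is supersingular and $\iota\colon G\cong\hat E_0$.

\begin{thm*}
There are measures $\mu_\xi\colon\Sbf\to W$ with $\mu_{\gamma\xi}=\mu_\xi\circ\gamma^*$ for $\gamma\in\DD^\times$, such that the numbers $E^{k,r+1}_{s,t}(\omega,\eta)$ of every deformation of $E_0$ are moments of $\mu_\xi$. Let $\vartheta$ be a function on $E_0$ with divisor $D^2[0]-E_0[D]$, and write $\vartheta(s-D^{-1}X)=\vartheta(s)\prod_{i\geq1}(1-c_iX^i)$. Then
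\[
\sum_{t\neq0}\int X^{-\alpha}\,\dd\mu_{(E_0,s,t,\iota)}=\sum_{i\geq1,\ \alpha/i\in\ZZ[1/p]}i\,[c_i]^{\alpha/i}.
\]
\end{thm*}

Here $[c]$ is the Teichm\"uller lift; see Theorem \ref{thm_ss} and Proposition \ref{prop_formula}. The quadruples $\xi$ with $s,t$ of exact orders $N,D$ form a profinite set $\Ig$, the supersingular Igusa variety. Its continuous functions are the $p$-adic automorphic forms on the definite quaternion algebra of discriminant $p$ \cite{Ser,How}.

A measure turns congruences between test functions into congruences between its moments. Our last result is the converse, which shows that $\Sbf$ is the right module of test functions. Let $\delta=\pm p^d$ be congruent to $1$ modulo $ND$, with $d\geq1$ minimal. It acts trivially on $\Ig$.

\begin{thm*}
Let $p$ be odd. For every $W$-algebra $R$ in which $p$ is nilpotent, the sequence
\[
0\longrightarrow\Sbf\otimes_WR\xrightarrow{\ \delta^*-1\ }\Sbf\otimes_WR\xrightarrow{\ \mu\ }C(\Ig,R)
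\]
is exact.
\end{thm*}

Thus $\Sbf/(\delta^*-1)\Sbf$ embeds isometrically into the quaternionic automorphic forms, and the measure accounts for every linear congruence between Eisenstein--Kronecker series along $\Ig$; see Theorem \ref{thm_opt} and Corollary \ref{cor_cong}. No $q$-expansion principle is available on $\Ig$. We replace it by a computation of the invariants of $\Sbf/(p,\delta^*-1)$ under the principal units of $\DD$, which reduces the theorem to modular forms of weight less than $p$.

Let us also say what we do not prove. At a supersingular point our measure is a bounded linear form on $\Sbf$, and we do not claim that it comes from a measure on a profinite set. The last theorem remains open for $p=2$, and we do not characterize the image of $\mu$.

Several ideas are taken from earlier work. Defining a section by its polar part, using a vanishing of cohomology, is the principle behind the elliptic polylogarithm \cite{BL} and behind \cite{KS25}. Eisenstein series were viewed as functions on the universal vectorial extension by Katz \cite[Appendix C]{Kat77}. The rigidity of universal covers comes from a lemma of Drinfeld, see \cite{Kat81a,SW}. Theta functions on such covers in characteristic $p$ occur in the work of Barsotti and Cristante \cite{Cri}. The formula in the second theorem is a relative of Coleman's power series \cite{Col}, which Tsuji \cite{Tsu} studied over the formal moduli of Lubin--Tate groups.

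\part{The Eisenstein measure of an arbitrary elliptic curve}

Throughout, $N,D>1$ are coprime integers and $p\nmid ND$ is a prime. A \emph{test object} over a $\ZZ[\frac1{ND}]$-algebra $R$ is a triple $(E,s,t)$, where $E/R$ is an elliptic curve and $s\in E[N](R)$, $t\in E^\vee[D](R)$ are non-zero on every fiber. The Weil pairing with $Nt$ is a character $\chi_t\colon E[D]\to\mu_D$ which is non-trivial on every fiber. We normalize it so that $\chi_t(\gamma/D)=\langle\gamma,Nt\rangle$ for $E=\CC/\Gamma$ and $\gamma\in\Gamma$.

\section{Eisenstein--Kronecker series via polar parts}

\subsection{Algebraic Eisenstein--Kronecker series}
By \cite[Theorem 4.2]{Spr}, test objects carry classes $E^{k,r+1}_{s,t}\in\Sym^{k+r+1}\HdR(E/R)$, compatible with base change, with the following property. For $E=\CC/\Gamma$, the coefficient of $\dd z^{k+r+1}$ with respect to the basis $(\dd z,\dd\bar z)$ is $\tilde e_{k,r+1}(Ds,Nt)$. For $k=0$ these classes are modular forms of weight $r+1$, holomorphic at the cusps.

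A \emph{frame} is a basis $(\omega,\eta)$ of $\HdR(E/R)$ such that $\omega$ generates $\om_{E/R}$. Frames exist locally on $\Spec R$. We put
\[
E^{k,r+1}_{s,t}(\omega,\eta):=(\omega\cup\eta)^k\cdot\bigl(\text{coefficient of }\omega^{k+r+1}\text{ in }E^{k,r+1}_{s,t}\bigr)\in R.
\]
The cup product is normalized as $\frac1{2\pi i}\int\omega\wedge\eta$ over $\CC$, so that $\dd z\cup(-\dd\bar z/A)=1$. These values, for all frames over all $R$-algebras, determine the class $E^{k,r+1}_{s,t}$.

\subsection{The construction}
Let $\pi\colon B\to E$ be an affine and faithfully flat homomorphism of commutative $R$-group schemes with kernel $Z$. The module of \emph{polar parts}
\[
\Pol(B):=H^1_Z(B,\Ocal_B)=\Gamma\bigl(B,\Ocal_B(\infty Z)/\Ocal_B\bigr)
\]
is flat over $R$ and commutes with base change. It depends only on $B$ and on the closed subset underlying $Z$.

There are two main examples. The first is the \emph{universal cover} $\Et:=\varprojlim_{[p]}E$, with projections $\pr_\nu\colon\Et\to E$ for $\nu\geq0$. Here $\pi=\pr_0$, and the kernel is the Tate module $T:=\varprojlim E[p^\nu]$. The second is the universal vectorial extension $E^\sharp$, whose kernel $V$ is the vector group attached to $\om_{E^\vee/R}$. We use the following facts from \cite[Ch.~I]{MM}.
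\begin{enumerate}[label=(U\arabic*)]
\item The invariant differentials of $E^\sharp$ are functorially identified with $\HdR(E/R)$. Restriction to $V$ is, up to a universal sign, the projection to $H^1(E,\Ocal_E)=\om_{E^\vee/R}^\vee$.
\item For $E=\CC/\Gamma$ we have $E^\sharp(\CC)=\CC^2/\{(\gamma,\bar\gamma):\gamma\in\Gamma\}$. In the coordinates $(z,v)$, the forms $\dd z,\dd v$ correspond to the classes of $\dd z,\dd\bar z$.
\item Let $p^\nu R=0$. Then $E^\sharp$ is the pushout of the extension $[p^\nu]\colon E\to E$ along the Hodge--Tate map $E[p^\nu]\to V$. Up to a universal sign, this map sends a character $a\colon E^\vee[p^\nu]\to\Gm$ to $\dlog a$.
\end{enumerate}
In both examples $ND$ acts invertibly on $Z$. Hence $B[ND]=E[ND]$, and we may regard $s$ as a section of $B$. Moreover, $[D]\colon B\to B$ is the pullback of the $E[D]$-torsor $[D]\colon E\to E$, and $Z$ is open and closed in $[D]^{-1}Z=Z\times E[D]$.

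\begin{lem}\label{lem_ML}
Let $B$ be $\Et$ or $E^\sharp$, and let $\phi\in\Pol(B)$. There is a unique function $f_\phi$ on $B\setminus[D]^{-1}Z$ such that
\begin{enumerate}
\item $f_\phi(P+a)=\chi_t(a)^{-1}f_\phi(P)$ for $a\in E[D]$;
\item $f_\phi$ and $[D]^*\phi$ have the same polar part along $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lcal\subseteq[D]_*\Ocal_E$ be the line bundle defined by the rule (a). It has degree zero. It is non-trivial on each geometric fiber, because no non-zero constant satisfies (a). Thus $R\Gamma(E,\Lcal)=0$. The same holds for $[p^\nu]^*\Lcal$, which is attached to $\chi_t^{p^\nu}$. In the limit we get $R\Gamma(\Et,\pi^*\Lcal)=0$. The sheaf $\pi_*\Ocal_{E^\sharp}$ is filtered by the degree along the fibers, and the graded pieces are pulled back from $\Spec R$. So $R\Gamma(E^\sharp,\pi^*\Lcal)=0$ as well. In both cases the boundary map
\[
\Gamma(B\setminus Z,\pi^*\Lcal)\longrightarrow H^1_Z(B,\pi^*\Lcal)
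\]
is bijective. Its source is the module of functions satisfying (a). Since $[D]$ induces an automorphism of each infinitesimal neighbourhood of $Z$, taking the polar part of such a function along $Z$ identifies the target with $\Pol(B)$.
\end{proof}

By uniqueness, $f_\phi$ is linear in $\phi$ and compatible with base change. The section $s$ does not meet $[D]^{-1}Z$, so $f_\phi(s)\in R$ is defined.

Let $(\omega,\eta)$ be a frame. Let $\partial$ be the invariant vector field on $E^\sharp$ with $\omega(\partial)=1$ and $\eta(\partial)=0$. Let $u$ be the linear coordinate on $V$ with $\dd u=\eta|_V$. Finally, let $z$ be a parameter of $\hat E$ with $\dd z=\omega$ at the origin. The simple polar part $u^k/z$ along $V$ does not depend on the choice of $z$, and we define
\[
\phi^\sharp_{k,r}:=\partial^r\bigl(u^k/z\bigr)\in\Pol(E^\sharp).
\]

\subsection{The comparison result}
\begin{prop}\label{prop_comp}
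For every test object and every frame, $f_{\phi^\sharp_{k,r}}(s)=E^{k,r+1}_{s,t}(\omega,\eta)$.
\end{prop}
\begin{proof}
First let $E=\CC/\Gamma$ and $(\omega,\eta)=(\dd z,-\dd\bar z/A)$. Then $u=-v/A$, and $\phi^\sharp_{k,r}$ is the polar part of $(-1)^{k+r}r!A^{-k}v^k/z^{r+1}$. For $j\geq-1$ consider
\[
K_j(z,\sigma):=\sum_{\gamma\in\Gamma}\frac{(\bar z+\bar\gamma)^j\,\langle\gamma,Nt\rangle}{(z+\gamma)^{r+1}|z+\gamma|^{2\sigma}}.
\]
As $Nt\notin\Gamma$, this series extends to an entire function of $\sigma$ which is smooth in $(z,\sigma)$ for $z\notin\Gamma$. It is also smooth near $z=0$ once the term $\gamma=0$ is removed; see \cite[Ch.~VIII]{Wei}. We have $\partial_{\bar z}K_j=(j-\sigma)K_{j-1}$. Therefore
\[
F(z,v):=\sum_{j=0}^k\binom kj(v-\bar z)^{k-j}K_j(z,0)
\]
is holomorphic for $z\notin\Gamma$. It satisfies $F(z+\gamma,v+\bar\gamma)=\langle\gamma,Nt\rangle^{-1}F(z,v)$. The difference $F-v^k/z^{r+1}$ is smooth, hence holomorphic, near $z=0$. Being a polynomial of degree at most $k$ in $v$, the function $F$ is a meromorphic section of a vector bundle on $E$, so it is algebraic. Lemma \ref{lem_ML} gives
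\[
f_{\phi^\sharp_{k,r}}(z,v)=(-1)^{k+r}r!A^{-k}F(Dz,Dv).
\]
The torsion point of $E^\sharp$ above $s$ is $(s,\bar s)$, and $F(Ds,D\bar s)=K_k(Ds,0)$. This proves the claim for this frame.

In general, both sides are functions on the moduli space of framed test objects, which is smooth over $\ZZ[\frac1{ND}]$. So we may work over $\CC$. Both sides are homogeneous of degree $-r-1$ in $\omega$ and of degree $k$ in $\eta$. It therefore suffices to treat $\Gamma=\ZZ+\tau\ZZ$ and the frames $(\dd z,\eta_0+c\,\dd z)$, where $\eta_0$ has periods $0$ and $2\pi i$. The difference of the two sides is a polynomial in $c$ with coefficients holomorphic in $\tau$. By the first step it vanishes at $c=-1/A=-\pi/\operatorname{Im}\tau$. This function is transcendental over the field of meromorphic functions, so the polynomial is zero.
\end{proof}

\section{The Eisenstein measure}

\subsection{Test functions}
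Suppose first that $p$ is nilpotent in $R$. We define
\[
\Scal(E):=\Pol(\Et)=\varinjlim_\nu H^1_{E[p^\nu]}(E,\Ocal_E).
\]
If $p^\nu R=0$, then multiplication by $p^\nu$ on $E^\sharp$ kills $V$. It thus induces a homomorphism $\rho_\nu\colon E\to E^\sharp$ lifting $[p^\nu]$. This is the map to the pushout in (U3), so it restricts to the Hodge--Tate map on $E[p^\nu]$. The composite
\[
\rho:=\rho_\nu\circ\pr_\nu\colon\Et\longrightarrow E^\sharp
\]
is a homomorphism over $E$, and it is independent of $\nu$.

\begin{defin}
The \emph{monomials} attached to a frame are $\phi_{k,r}:=\rho^*\phi^\sharp_{k,r}\in\Scal(E)$. The \emph{Eisenstein measure} of $(E,s,t)$ is the linear form
\[
\mu_{s,t}\colon\Scal(E)\to R,\qquad\phi\longmapsto\int\phi\,\dd\mu_{s,t}:=f_\phi(s).
\]
\end{defin}

The infinitesimal neighbourhoods of $E[p^\nu]$ in $E$ lie in $E[p^\infty]$. Together with (U3), this shows that $\Scal(E)$, the set of frames and the monomials depend only on $E[p^\infty]$.

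By an \emph{adic ring} we mean a ring $R$ with an ideal $J\ni p$ such that $R=\varprojlim R/J^n$. For such a ring we put $\Scal(E):=\varprojlim\Scal(E_{R/J^n})$. A \emph{measure} is a compatible system of $R$-linear maps $\Scal(E_{R/J^n})\to R/J^n$. The monomials and the Eisenstein measure are defined by passing to the limit.

\subsection{Moments and rigidity}
\begin{thm}\label{thm_measure}
Let $(E,s,t)$ be a test object over an adic ring $R$.
\begin{enumerate}
\item For every frame and all $k,r\geq0$ we have
\[
\int\phi_{k,r}\,\dd\mu_{s,t}=E^{k,r+1}_{s,t}(\omega,\eta).
\]
\item Let $(E',s',t')$ be a second test object over $R$. Let $\psi\colon E_{R/J}\to E'_{R/J}$ be an isomorphism, or more generally an isogeny with infinitesimal kernel, such that $\psi(s)=s'$ and $\psi^\vee(t')=t$. Then $\psi$ induces an isomorphism $\psi^*\colon\Scal(E')\to\Scal(E)$, compatible with composition and base change, and $\mu_{s',t'}=\mu_{s,t}\circ\psi^*$.
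\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $J$ is nilpotent.

(a) The homomorphism $\rho$ is the identity on $E[ND]$, and $\rho^{-1}V=T$. By the uniqueness in Lemma \ref{lem_ML}, we have $f_{\rho^*\phi}=\rho^*f_\phi$ for $\phi\in\Pol(E^\sharp)$. Now apply Proposition \ref{prop_comp}.

(b) By Drinfeld's lemma \cite[Lemma 1.1.3]{Kat81a}, reduction modulo $J$ is injective on homomorphisms of elliptic curves or of $p$-divisible groups, and $p^c\psi$ lifts to a homomorphism $\Psi\colon E\to E'$ for large $c$. This is an isogeny of $p$-power degree, so it induces an isomorphism of universal covers. Dividing by $p^c$, we obtain an isomorphism of $R$-group schemes
\[
\tilde\psi\colon\Et\longrightarrow\Et'
\]
which is independent of $c$ and reduces to the map induced by $\psi$. As $\ker\psi$ is infinitesimal, $\tilde\psi^{-1}(T')$ and $T$ have the same underlying set. This defines $\psi^*$. The $ND$-torsion is \'etale, so $\tilde\psi(s)=s'$ and $\chi_{t'}\circ\tilde\psi=\chi_t$. The uniqueness in Lemma \ref{lem_ML} gives $f_{\psi^*\phi}=\tilde\psi^*f_\phi$, and we evaluate at $s$.
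\end{proof}

The isomorphism in (b) does not in general preserve the monomials. When $E$ is deformed, the measure stays fixed and the monomials move.

\begin{prop}\label{prop_unique}
Let $R$ be a $p$-torsion free adic ring, and suppose that all fibers of $E_{R/J}$ are supersingular. Fix a frame. Then a measure which vanishes on all $\phi_{k,r}$ is zero.
\end{prop}
\begin{proof}
Over each $R/J^n$ let $\Scal_i\subseteq\Scal(E)$ consist of the polar parts of order at most $i$ along $T$. These submodules exhaust $\Scal(E)$. We have $\Scal_0=0$, and multiplication by $z^{r+1}$ identifies $\Scal_{r+1}/\Scal_r$ with $\Ocal(T)=\varinjlim\Ocal(E[p^\nu])$.

Suppose that the measure vanishes on $\Scal_r$ for all $n$. It then induces compatible linear forms $\ell$ on $\Ocal(T)$. The monomial $\phi_{k,r}$ lies in $\Scal_{r+1}$, and its image in $\Ocal(T)$ is $(-1)^rr!(u\circ\rho)^k$. As $R$ is torsion free, $\ell((u\circ\rho)^k)=0$ for all $k$.

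By Cartier duality, $\ell$ is a function $g$ on $E^\vee[p^\infty]=\hat E^\vee$, that is, a power series over $R$. By (U3), the element $u\circ\rho$ corresponds to a generator of the Lie algebra of $\hat E^\vee$, and its powers correspond to the powers of the associated invariant derivation. So all invariant derivatives of $g$ vanish at the origin, and $g=0$. Thus the measure vanishes on $\Scal_{r+1}$, and we conclude by induction.
\end{proof}

\begin{rem}
Let us indicate the link with the Poincar\'e bundle $\mathcal P$, although we will not use it. The direct image on $E$ of $\mathcal P|_{E\times E^\vee[p^\nu]}$ is dual to $[p^\nu]_*\Ocal_E$. Hence the residue pairing identifies measures with sections of $\mathcal P\otimes\Omega^1_{E/R}$ over $\hat E\times E^\vee[p^\infty]$. This takes the place of the Amice transform, and it needs no trivialization of $\mathcal P$.
\end{rem}

\section{The Eisenstein measure and Katz' measure}
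Let $E$ be an elliptic curve over an adic ring with a trivialization $\hat E\cong\widehat{\mathbb G}_m$. Let $S$ be the resulting coordinate and $\omega:=\dd S/(1+S)$. Let $\eta$ be the generator of the unit root subspace with $\omega\cup\eta=1$.

\begin{prop}\label{prop_Katz}
There is a natural injection $C(\Zp\times\Zp,R)\to\Scal(E)$ which maps $x^ky^r$ to $\phi_{k,r}$. The restriction of $\sum_{t\neq0}\mu_{s,t}$ along it is the measure of \cite[Corollary 8.2]{Spr}.
\end{prop}
The sum over $t$ is formed after a finite \'etale base change, and it descends to $R$.
\begin{proof}
For the first claim we may assume $p^nR=0$. For $\nu\geq n$ put $E^{(\nu)}:=E/\hat E[p^\nu]$ and factor $[p^\nu]$ as
\[
E\xrightarrow{\ \varphi\ }E^{(\nu)}\xrightarrow{\ \varphi'\ }E .
\]
The isogeny $\varphi'$ is \'etale. The Weil pairing and the trivialization identify its kernel with $\ZZ/p^\nu\ZZ$. Hence $\Pol(E^{(\nu)})$, formed with respect to $\varphi'$, is the module of maps $\ZZ/p^\nu\ZZ\to R((S))/R[[S]]$. By Mahler's theorem, the map
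\[
R((S))/R[[S]]\longrightarrow C(\Zp,R),\qquad\phi\longmapsto\bigl(y\mapsto\Res\,\phi\,(1+S)^{-y}\omega\bigr)
\]
is bijective. Integration by parts shows that it sends $\bigl((1+S)\frac{\dd}{\dd S}\bigr)^r(1/S)$ to $y^r$. We obtain
\[
C(\Zp\times\Zp,R)=\varinjlim_\nu\Pol(E^{(\nu)})\longrightarrow\Pol(\Et),
\]
and this map is injective because $\Et\to E^{(\nu)}$ is faithfully flat.

By (U3), the map $\rho_\nu$ kills $\hat E[p^\nu]$. So $\rho_\nu=\rho'\circ\varphi$ for a homomorphism $\rho'\colon E^{(\nu)}\to E^\sharp$ lifting $\varphi'$. By (U1) and (U3), we have $u(\rho'(x))=\pm x$ for $x\in\ker\varphi'=\ZZ/p^\nu\ZZ$, with a universal sign. We normalize the identification of $\ker\varphi'$ so that the sign is $+$.

Next we claim that $\rho'^*\eta=0$. Since $\eta$ lies in the unit root subspace, $\eta=\varphi^*\eta'$ for some de Rham class $\eta'$. Hence $\varphi'^*\eta=p^\nu\eta'=0$. The map of universal vectorial extensions induced by $\varphi'$ is the composite of $\rho'$ with the projection $(E^{(\nu)})^\sharp\to E^{(\nu)}$. Pullback along this projection is injective on invariant differentials, so the claim follows from (U1).

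Consequently $\rho'$ carries the invariant vector field dual to $\varphi'^*\omega$ to $\partial$. The polar part of $\rho'^*\phi^\sharp_{k,r}$ at $x\in\ker\varphi'$ is therefore $x^k\bigl((1+S)\frac{\dd}{\dd S}\bigr)^r(1/S)$. This corresponds to $x^ky^r$.

By \cite[Corollary 8.2]{Spr}, the moments of Sprang's measure on the universal trivialized curve are the numbers $\sum_{t\neq0}E^{k,r+1}_{s,t}(\omega,\eta)$. By Theorem \ref{thm_measure}, our measure has the same moments. The ring of generalized $p$-adic modular forms is $p$-torsion free, so the two measures agree.
\end{proof}

\part{$p$-adic interpolation at supersingular points}

\section{The supersingular Eisenstein measure}\label{sec_ss}

\subsection{The module of test functions}
Put $\FF:=\overline{\FF}_p$, $W:=W(\FF)$ and $W_n:=W/p^n$. Let $\Gcal_0$ be the formal group over $W$ with logarithm $\sum_{i\geq0}Y^{p^{2i}}/p^i$. Its reduction is the Honda group $G$, whose coordinate we call $X$. The invariant differential of $G$ is $\dd X$. Its endomorphism ring is the maximal order $\Ocal_\DD=W(\FF_{p^2})[\Pi]$ of $\DD$. We identify $a\in\FF_{p^2}$ with its Teichm\"uller lift, so that
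\[
a(X)=aX,\qquad\Pi(X)=X^p,\qquad\Pi a=a^p\Pi,\qquad\Pi^2=p.
\]
Let $\Ocal_\infty\subseteq L_\infty$ be the perfections of $\FF[[X]]\subseteq\FF((X))$. The substitutions $\gamma^*f:=f(\gamma(X))$ extend to a right action of $\DD^\times$ on these rings, and hence on
\[
\Sbf:=W(L_\infty)/W(\Ocal_\infty).
\]
We write $X^{-\alpha}$ also for the Teichm\"uller lift. Then $\Sbf/p^n$ is free over $W_n$ with basis $X^{-\alpha}$, where $\alpha\in\ZZ[1/p]$ is positive. Every element of $\Sbf/p^n$ has an open stabilizer in $\Ocal_\DD^\times$, because the action on each $\FF((X^{1/p^i}))$ is continuous and the Witt vector operations are polynomial. For an adic $W$-algebra $R$ we put $\Sbf_R:=\varprojlim\Sbf\otimes_WR/J^n$.

Consider quadruples $\xi=(E_0,s,t,\iota)$, where $(E_0,s,t)$ is a supersingular test object over $\FF$ and $\iota\colon G\to\hat E_0$ is an isomorphism. For $0\neq\gamma\in\Ocal_\DD$, let $\psi\colon E_0\to E_0'$ be the quotient by $\iota(\ker\gamma)$, and put
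\[
\gamma\xi:=\bigl(E_0',\psi(s),t',\iota'\bigr),\qquad\text{where }\psi^\vee(t')=t\text{ and }\iota'\gamma=\psi\iota .
\]
This extends to an action of $\DD^\times$ on isomorphism classes. For $c=\pm p^i$ we have $c\,\xi=(E_0,cs,c^{-1}t,\iota)$.

A \emph{deformation} of $G$ over $R$ is a formal group $\Gcal/R$ with an isomorphism $\Gcal_{R/J}\cong G_{R/J}$. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Kat81a}, $\Gcal$ and $\xi$ determine a deformation $E_{\Gcal,\xi}$ of $E_0$ with formal group $\Gcal$, and every deformation of $E_0$ arises in this way. The sections $s$ and $t$ lift uniquely. The frames of $E_{\Gcal,\xi}$ depend only on $\Gcal$, so we call them frames of $\Gcal$.

\subsection{The interpolation property}
\begin{thm}\label{thm_ss}
There are $W$-linear maps $\mu_\xi\colon\Sbf\to W$ with the following properties.
\begin{enumerate}
\item $\mu_{\gamma\xi}=\mu_\xi\circ\gamma^*$ for all $\gamma\in\DD^\times$.
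\item Let $\Gcal$ be a deformation of $G$ over an adic $W$-algebra $R$, with a frame $(\omega,\eta)$. There are canonical isomorphisms $\Scal(E_{\Gcal,\xi})\cong\Sbf_R$ under which the Eisenstein measure is the $R$-linear extension of $\mu_\xi$. The monomials become elements $\phi_{k,r}\in\Sbf_R$ which do not depend on $\xi$. In particular
\[
E^{k,r+1}_{s,t}(E_{\Gcal,\xi},\omega,\eta)=\int\phi_{k,r}\,\dd\mu_\xi\qquad\text{for all }\xi\text{ and all }k,r\geq0 .
\]
\end{enumerate}
\end{thm}
\begin{proof}
First take $\Gcal=\Gcal_0$ over $W_n$. The direct limits of $W_n[[Y]]$ and of $W_n((Y))$ under $[p]^*$ are flat over $W_n$. Their reductions are the perfect rings $\Ocal_\infty$ and $L_\infty$. A perfect ring has a unique flat lift, and homomorphisms between perfect rings lift uniquely. So the limits are $W_n(\Ocal_\infty)$ and $W_n(L_\infty)$. As the $p$-power torsion is supported at the origin, we get $\Scal(E_{\Gcal_0,\xi})=\Sbf$. We define $\mu_\xi$ to be the Eisenstein measure of $E_{\Gcal_0,\xi}$.

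For (a), apply Theorem \ref{thm_measure}(b) to the isogeny $\psi$ defining $\gamma\xi$. The map $\tilde\psi$ induces an automorphism of $W_n(L_\infty)$ which reduces to $\gamma^*$. By the uniqueness of lifts it is $\gamma^*$.

For (b), note that $E_{\Gcal,\xi}$ and $E_{\Gcal_0,\xi}\otimes_WR$ have the same reduction modulo $J$. Theorem \ref{thm_measure}(b) gives the isomorphism and identifies the measures. Modulo $J^n$, the isomorphism is built from a lift of $p^c$. On formal groups this is the unique lift of $p^c$ to a homomorphism $\Gcal\to\Gcal_0$, which does not involve $\xi$. Hence the image of $\phi_{k,r}$ does not depend on $\xi$. The last formula is Theorem \ref{thm_measure}(a).
\end{proof}

\subsection{An explicit formula}
Let $\vartheta$ be a function on $E_0$ with divisor $D^2[0]-E_0[D]$. Multiplication by $D$ is invertible on $\hat E_0\cong G$, so there are unique $c_i\in\FF$ with
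\[
\vartheta(s-D^{-1}X)=\vartheta(s)\prod_{i\geq1}(1-c_iX^i).
\]
The argument on the left is formed with the group law of $E_0$.

\begin{prop}\label{prop_formula}
For positive $\alpha\in\ZZ[1/p]$ we have
\[
\sum_{t\neq0}\int X^{-\alpha}\,\dd\mu_{(E_0,s,t,\iota)}=\sum_{i\geq1,\ \alpha/i\in\ZZ[1/p]}i\,[c_i]^{\alpha/i}.
\]
\end{prop}
\begin{proof}
We work on $E:=E_{\Gcal_0,\xi}$ over $W_n$, and we lift $\vartheta$ to a function on $E$ with divisor $D^2[0]-E[D]$. Choose $\nu$ so large that $M:=p^{2\nu}\alpha$ is an integer divisible by $p^{n-1}$. Since $\pr_\nu^*Y$ reduces to $X^{1/p^{2\nu}}$, we have $X^{-\alpha}=\pr_\nu^*\phi$ with $\phi:=Y^{-M}$. Put $s_\nu:=\pr_\nu(s)=p^{-\nu}s$.

The proof of Lemma \ref{lem_ML} shows that the functions $f_{X^{-\alpha}}$, for the various $t$, come from $E$ via $\pr_\nu$. Let $f$ be their sum, viewed on $E$. We have to compute $f(s_\nu)$. Each non-trivial character of $E[D]$ occurs once. Hence $\sum_{a\in E[D]}f(P+a)=0$, and the polar part of $f(P+a)$ at $P=0$ is $(D^2\mathbf 1_{a=0}-1)\,\phi(DP)$.

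We apply the residue theorem to $f(P)\dlog\vartheta(s_\nu-P)$. The poles along $s_\nu+E[D]$ contribute $D^2f(s_\nu)$. The product of the translates of $\vartheta$ under $E[D]$ is constant, so the poles along $E[D]$ contribute $D^2\Res_0\phi(DP)\dlog\vartheta(s_\nu-P)$. Write
\[
\vartheta(s_\nu-D^{-1}Y)=\vartheta(s_\nu)\prod_{i\geq1}(1-b_iY^i),\qquad b_i\in W_n .
\]
We obtain
\[
f(s_\nu)=-\Res_0Y^{-M}\dlog\vartheta(s_\nu-D^{-1}Y)=\sum_{i\mid M}i\,b_i^{M/i}.
\]
On $E_0$ the functions $\vartheta\circ[p^\nu]$ and $\vartheta^{p^{2\nu}}$ have the same divisor. Hence $b_i$ reduces to $c_i^{1/p^{2\nu}}$, and $b_i^{M/i}\equiv[c_i]^{\alpha/i}$ modulo $pM/i$. So $i\,b_i^{M/i}=i\,[c_i]^{\alpha/i}$ in $W_n$. The indices $i$ in the statement which do not divide $M$ are divisible by $p^n$. This proves the formula modulo $p^n$ for every $n$.
\end{proof}

\section{Congruences between Eisenstein--Kronecker series}
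Let $\Ig$ be the set of isomorphism classes of quadruples $\xi$ in which $s$ and $t$ have exact orders $N$ and $D$. It is an $\Ocal_\DD^\times$-torsor over the finite set of supersingular points of the modular curve of level $\Gamma_1(ND)$ over $\FF$. By Theorem \ref{thm_ss}(a), the function $\xi\mapsto\mu_\xi(\phi)$ is continuous. We obtain a $\DD^\times$-equivariant map
\[
\mu\colon\Sbf\longrightarrow C(\Ig,W).
\]
Let $d\geq1$ be minimal with $p^d\equiv\pm1\pmod{ND}$, and let $\delta=\pm p^d\equiv1\pmod{ND}$. As $\delta$ acts trivially on $\Ig$, we have $\mu\circ(\delta^*-1)=0$.

\begin{thm}\label{thm_opt}
Let $p$ be odd. For every $W$-algebra $R$ in which $p$ is nilpotent, the sequence
\[
0\longrightarrow\Sbf\otimes_WR\xrightarrow{\ \delta^*-1\ }\Sbf\otimes_WR\xrightarrow{\ \mu\ }C(\Ig,R)
\]
is exact.
\end{thm}

The proof is given in Section \ref{sec_proof}. Together with Theorem \ref{thm_ss}(b), the theorem gives the Kummer congruences at supersingular points and their converse.

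\begin{cor}\label{cor_cong}
Let $p$ be odd and let $R$ be an adic $W$-algebra. Take finitely many framed deformations $(\Gcal_i,\omega_i,\eta_i)$ of $G$ over $R$, exponents $k_i,r_i\geq0$ and coefficients $a_i\in R$. Let $\phi_i\in\Sbf_R$ be the corresponding monomials. Then
\[
\sum_ia_i\,E^{k_i,r_i+1}_{s,t}(E_{\Gcal_i,\xi},\omega_i,\eta_i)\equiv0\pmod{J^n}\qquad\text{for all }\xi\in\Ig
\]
if and only if the image of $\sum_ia_i\phi_i$ in $\Sbf\otimes_WR/J^n$ lies in the image of $\delta^*-1$.\qed
\end{cor}

The second condition involves only the formal groups $\Gcal_i$ and the number $\delta$.

\section{Proof of Theorem \ref{thm_opt}}\label{sec_proof}
Let $p$ be odd. We put $I_n:=1+\Pi^n\Ocal_\DD$ and $\overline\Sbf:=\Sbf/(p,\delta^*-1)$.

\begin{lem}\label{lem_socle}
The $I_1$-invariants of $\overline\Sbf$ lie in the span of the $X^{-mp^i}$ with $1\leq m\leq p-1$ and $0\leq i<2d$.
\end{lem}
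\begin{proof}
As $p$ is odd, $\overline\Sbf$ is a direct summand of $\Sbf/(p,(\delta^2)^*-1)$. The operator $(\delta^2)^*$ is the substitution $X\mapsto X^Q$ with $Q:=p^{4d}$. The $\FF_Q$-span of the $X^{-\alpha}$ in $\Sbf/p$ is stable under $\DD^\times$. On this span $(\delta^2)^*=F^{4d}$, where $F$ is the $p$-th power map. Let $M$ be the quotient of the span by $F^{4d}-1$. Then $\Sbf/(p,(\delta^2)^*-1)=M\otimes_{\FF_Q}\FF$.

The map $F$ defines a semilinear action of $\Gal(\FF_Q/\FF_p)$ on $M$ which commutes with $\DD^\times$. By Galois descent $M=M^F\otimes_{\FF_p}\FF_Q$, and the trace $\sum_{i=0}^{4d-1}F^i$ induces an isomorphism $M/(F-1)M\to M^F$. Now
\[
M/(F-1)M=\bigoplus_{m\geq1,\ p\nmid m}\FF_QX^{-m}
\]
embeds equivariantly into $\FF((X))/(F-1)\FF((X))$. By Proposition \ref{prop_AS}, its $I_1$-invariants involve only exponents $m\leq p-1$. Hence $M^{I_1}$ is spanned by traces of elements $bX^{-m}$ with $m\leq p-1$. It remains to note that $X^{-mp^{i+2d}}=\pm X^{-mp^i}$ in $\overline\Sbf$.
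\end{proof}

\begin{lem}\label{lem_indep}
Let $1\leq m\leq p-1$ and $a_0,\dots,a_{d-1}\in\FF$. Suppose that the modular form
\[
\Phi:=\sum_{i=0}^{d-1}a_i\,E^{0,m}_{p^is,\,p^{-i}t}
\]
of weight $m$ and level $\Gamma_1(ND)$ over $\FF$ vanishes at all supersingular points. Then all $a_i$ are zero.
\end{lem}
\begin{proof}
The Hasse invariant has weight $p-1$, and its zeros are the supersingular points, each with multiplicity one \cite[12.4.3]{KM}. So $\Phi$ is the product of the Hasse invariant and a form of weight $m-p+1\leq0$. Such a form is constant or zero. Hence every $q$-expansion of $\Phi$ is constant.

Let $0<a<N$ and $0<b<D$ be units modulo $N$ and $D$. On the Tate curve $\Gm/q^\ZZ$ over $\ZZ[\frac1{ND}]((q^{1/ND}))$, take the power $s$ of $q^{1/N}$ with $Ds=q^{a/N}$. Take $t$ such that $\chi_t(q^{1/D})=1$ and $\chi_t(\zeta)=\zeta^{-b}$ for $\zeta\in\mu_D$. We compute the $q$-expansion over $\CC$. With $w=e^z$, the series
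\[
F(z):=\sum_{n\in\ZZ}\frac{(q^nw)^{b/D}}{q^nw-1}
\]
converges, and $F^{(m-1)}(Dz)$ is the function $f_{\phi^\sharp_{0,m-1}}$ of Lemma \ref{lem_ML}. Expanding at $w=q^{a/N}$ and using Proposition \ref{prop_comp}, we find
\[
E^{0,m}_{s,t}=-D^{1-m}\sum_{\substack{x\equiv a\ (N),\ y\equiv b\ (D)\\ xy>0}}\sgn(x)\,y^{m-1}q^{xy/ND}.
\]
The coefficient of $q^{1/ND}$ is $\pm D^{1-m}$ if $(a,b)\equiv\pm(1,1)$, and it is zero otherwise. Passing to $(p^is,p^{-i}t)$ replaces $(a,b)$ by $(p^ia,p^{-i}b)$. Now let $0\leq j<d$ and take $(a,b)\equiv(p^{-j},p^j)$. By the minimality of $d$, the coefficient of $q^{1/ND}$ in $\Phi$ is $\pm D^{1-m}a_j$. Thus $a_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_opt}]
We start with $R=\FF$. The map $\delta^*-1$ is injective on $\Sbf/p$, because $\delta^*$ multiplies pole orders by $p^{2d}$. Let $\mathcal K$ be the kernel of $\mu\colon\overline\Sbf\to C(\Ig,\FF)$, and suppose that $\mathcal K\neq0$.

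The space $\mathcal K$ is stable under $\DD^\times$. The pro-$p$ group $I_1$ acts on it with open stabilizers, so $\mathcal K^{I_1}\neq0$. Choose a non-zero eigenvector $\phi\in\mathcal K^{I_1}$ for $\FF_{p^2}^\times$. This group acts on $X^{-mp^i}$ through $c\mapsto c^{-m}$ for even $i$ and through $c\mapsto c^{-pm}$ for odd $i$. For $1\leq m\leq p-1$ these $2(p-1)$ characters are distinct. By Lemma \ref{lem_socle}, and after replacing $\phi$ by $\Pi^*\phi$ if necessary, we may therefore write
\[
\phi=\sum_{i=0}^{d-1}a_iX^{-mp^{2i}}=\sum_{i=0}^{d-1}a_i\,(p^i)^*X^{-m}
\]
for a single $m\leq p-1$.

For $\Gcal=G$ and $\omega=\dd X$ we have $\phi_{0,m-1}=(-1)^{m-1}(m-1)!\,X^{-m}$, and the scalar is non-zero in $\FF$. By Theorem \ref{thm_ss}, the equation $\mu(\phi)=0$ says that the form $\Phi$ of Lemma \ref{lem_indep} vanishes at all supersingular points. Hence $\phi=0$, a contradiction. This proves the theorem for $R=\FF$.

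A map of flat $W_n$-modules which is injective modulo $p$ is injective and has flat cokernel. We apply this first to $\delta^*-1$ on $\Sbf/p^n$, and then to the map from its cokernel to $C(\Ig,W_n)$. It follows that the sequence is exact over $W_n$ and stays exact after every base change.
\end{proof}

\appendix
\section{Invariant Artin--Schreier classes}
This appendix contains the local result used in Lemma \ref{lem_socle}. Let $L:=\FF((X))$ and $\wp(h):=h^p-h$. Every class in $L/\wp(L)$ has a unique representative which is a linear combination of the $X^{-i}$ with $i\geq1$ prime to $p$. The pole order of this representative is the ramification break of the associated Artin--Schreier extension. Classes with break at most $p-1$ are fixed by $I_1$.

\begin{prop}\label{prop_AS}
Let $p$ be odd. Every non-zero $I_1$-invariant class in $L/\wp(L)$ has break at most $p-1$.
\end{prop}

We will bound a larger break from below by commutator computations, and from above by ramification theory in characteristic zero. Dots denote terms of higher order in $X$.

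Since $\dd X$ is invariant, the group law of $G$ is the sum of $X+Y$ and a power series in $X^p,Y^p$ divisible by $X^pY^p$. For $a\in\FF_{p^2}$ and $g=1+a\Pi^\nu$ this gives
\begin{equation}\label{eq_g}
g(X)=X+aX^{p^\nu}+O(X^{p^{\nu+1}}),\qquad(g^*-1)X^i=ia\,X^{i+p^\nu-1}+\cdots.
\end{equation}

Let $f$ represent an invariant class. For $g\in I_1$ choose $h_g\in L$ with $\wp(h_g)=(g^*-1)f$. It is unique up to $\FF_p$. Put
\[
w(g,g'):=(g^*-1)h_{g'}-(g'^*-1)h_g,\qquad\text{so that}\quad\wp(w(g,g'))=(g'g)^*f-(gg')^*f .
\]
In the next three lemmas, $f=\beta^pX^{-m}+\cdots$ with $\beta\neq0$, $p\nmid m$ and $m>p$.

\subsection{The lower bound}
\begin{lem}\label{lem_A1}
We have $m=p^2j-1$ for an integer $j\geq2$.
\end{lem}
\begin{proof}
Let $g=1+a\Pi$ with $a\neq0$. By \eqref{eq_g}, $\wp(h_g)$ has a pole of order $m-p+1$. So $m-p+1=pl$ with $l\geq1$, and
\begin{equation}\label{eq_h}
h_g=a^p\beta X^{-l}+\cdots .
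\end{equation}
In particular $\dd f/\dd X=\beta^pX^{-m-1}+\cdots$. Hence, whenever $g'g-gg'\equiv c\,\Pi^\nu$ modulo $\Pi^{\nu+1}$,
\begin{equation}\label{eq_w}
\wp(w(g,g'))=c\,\beta^pX^{p^\nu-m-1}+\cdots .
\end{equation}
Choose $g'=1+b\Pi$ such that $\epsilon:=ab^p-a^pb\neq0$. Note that $\epsilon^p=-\epsilon$ and $g'g-gg'\equiv-\epsilon\Pi^2$. Put $n:=l-p+1$ and $w:=w(g,g')$. By \eqref{eq_g}, \eqref{eq_h} and \eqref{eq_w},
\[
w=-l\epsilon\beta X^{-n}+\cdots,\qquad\wp(w)=-\epsilon\beta^pX^{-pn}+\cdots .
\]
If $n<0$, then $p\nmid l$, and the first formula shows that $\wp(w)$ vanishes to order exactly $-n$. This contradicts the second. If $n=0$, the first formula gives the constant term $-\epsilon\beta^p-\epsilon\beta$ for $\wp(w)$, again a contradiction. So $n>0$. Comparing the coefficients of $X^{-pn}$ gives $l\equiv-1\pmod p$. As $m+1=p(l+1)$ and $l+1>p$, the lemma follows.
\end{proof}

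\begin{lem}\label{lem_A2}
We have $j>p$.
\end{lem}
\begin{proof}
Take $g=1+a\Pi$ and $g'=1+b\Pi^2$ with $a,b\in\FF_{p^2}^\times$. Put $w:=w(g,g')$ and $h:=h_{g'}=\sum_ic_iX^{-i}$. We have $g'g-gg'\equiv a(b-b^p)\Pi^3$. By \eqref{eq_g}, \eqref{eq_h} and \eqref{eq_w},
\begin{align*}
h&=b^p\beta X^{-p(j-1)}+\cdots,\\
(g'^*-1)h_g&=a^pb\beta X^{p(p-j)}+\cdots,\\
\wp(w)&=a(b-b^p)\beta^pX^{p^2(p-j)}+\cdots .
\end{align*}

Suppose that $j<p$. Then $(g^*-1)h=w+(g'^*-1)h_g$ lies in $\Lambda:=\FF+X^p\FF[[X]]$. By \eqref{eq_g}, the operator $g^*-1$ maps the following into $\Lambda$: all of $\FF[[X]]$, the $X^{-pi}$ with $i\leq p-2$, and $X^{1-p}$. Any other term of $h$ is a multiple of some $X^{-i}$ with $i\geq1$ prime to $p$ and $i\neq p-1$. If such terms occur, their sum is mapped to a series of order exactly $p-1-i$, for the largest such $i$. This series is not in $\Lambda$. So no such terms occur, and in particular $c_{j-1}=0$.

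The coefficient of $X^{-p(j-1)}$ in $\wp(h)$ is therefore $c_{j-1}^p-c_{p(j-1)}=-b^p\beta$. On the other hand $m+1<p^3$. So by \eqref{eq_g}, the series $\wp(h)=(g'^*-1)f$ has the same polar part as $f(X+bX^{p^2})-f(X)$. In this expression the coefficient of $b^i$ has a pole of order at most $m-i(p^2-1)$, which is negative for $i>j$. Thus $-b^p\beta$ agrees on $\FF_{p^2}^\times$ with a polynomial in $b$ of degree at most $j<p$. This is impossible.

Suppose that $j=p$. Then $w$ and $(g^*-1)h$ lie in $\FF[[X]]$. The terms $X^{-pi}$ with $i\leq p-1$ are mapped into $\FF[[X]]$ by $g^*-1$. Hence $c_i=0$ for all $i>p-1$ prime to $p$. The constant term of $(g^*-1)h$ is then $ac_{p-1}+a^pc_{p(p-1)}$, so that
\[
w(0)=ac_{p-1}+a^p(b^p-b)\beta .
\]
The equation $\wp(w(0))=a(b-b^p)\beta^p$ becomes
\[
a^p\bigl(c_{p-1}^p-(b^p-b)\beta\bigr)=a\,c_{p-1}.
\]
It holds for all $a\in\FF_{p^2}^\times$, so $c_{p-1}=0$ and $b^p=b$. This is a contradiction for $b\notin\FF_p$.
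\end{proof}

\subsection{The upper bound}
Since $1+p$ is central, $\lambda_f(g):=w(g,1+p)$ lies in $\FF_p$. It depends only on the class of $f$, and it is additive in $f$. If the class is non-zero, let $L'=L(y)$ with $\wp(y)=f$. Each $g\in I_1$ lifts to $L'$ by $y\mapsto y+h_g$. The lifts form a central extension by $\FF_p$, and $\lambda_f(g)$ is the commutator of lifts of $g$ and $1+p$. In particular, $\lambda_f\colon I_1\to\FF_p$ is a homomorphism.

\begin{lem}\label{lem_A3}
If $\lambda_f(g)=0$ for some $g\in1+\Pi+\Pi^2\Ocal_\DD$, then $m\leq3p^2-1$.
\end{lem}
\begin{proof}
The field $K:=\Qp(g)$ is ramified quadratic, with uniformizer $\varpi:=g-1$. The norm of $\varpi$ is congruent to $-p$ modulo $p^2$, so $K\cong\Qp(\sqrt p)$. As $p$ is odd, $K$ contains no non-trivial $p$-th root of unity. Put $U_n:=1+\varpi^n\Ocal_K$. Then $U_1\cong\Zp^2$. The inclusion $U_1^p\subseteq U_3$ is an equality, since both groups have index $p^2$. So $g$ and $1+p$ generate $U_1$ topologically.

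The group $G$ is a formal $\Ocal_K$-module of height one over $\FF$, so it is the reduction of a Lubin--Tate module. Let $K_n$ be the field of $\varpi^n$-torsion points of this module over the completed maximal unramified extension of $K$, and let $K_\infty:=\bigcup K_n$. The field of norms of $K_\infty/K_1$ is $L$, and $\Gal(K_\infty/K_1)=U_1$ acts on it by substitution. By \cite[\S\S3.2--3.3]{Win}, the absolute Galois groups $\mathsf G_L$ and $\mathsf G_{K_\infty}$ are identified, compatibly with the action of $U_1$. Moreover, their ramification groups satisfy
\[
\mathsf G_L^{\psi(v)}=\mathsf G_{K_\infty}\cap\mathsf G_{K_1}^v,
\]
where $\psi$ is the Herbrand function of $K_\infty/K_1$.

Thus $L'$ corresponds to an extension $K'/K_\infty$ of degree $p$ which is Galois over $K_1$, and $\Gal(K'/K_1)$ is the group of lifts of $U_1$ to $L'$. Since $\lambda_f(g)=0$, this group is abelian, hence isomorphic to $U_1\times\FF_p$. So the character $\mathsf G_L\to\FF_p$ defined by $f$ extends to a character $\mathsf G_{K_1}\to\FF_p$.

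A cyclic extension of degree $p$ of a complete discretely valued field of absolute ramification index $e$ has break at most $pe/(p-1)$; see \cite[Ch.~III, \S2]{FV}. For $K_1$ we have $e=2(p-1)$, so $m\leq\psi(2p)$. The ramification group of $K_\infty/K_1$ with upper index $v>0$ is $U_{\lceil v/(p-1)\rceil}$. As $2p\leq3(p-1)$, we get
\[
\psi(2p)=(p-1)+p(p-1)+2p^2=3p^2-1.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop_AS}}
Let $H$ be the $\FF_p$-vector space of invariant classes, and let $H_0\subseteq H$ be the image of $\sum_{i=1}^{p-1}\FF X^{-i}$. By Lemmas \ref{lem_A1} and \ref{lem_A2}, a class $f\in H\setminus H_0$ has break $m>p^3-1\geq3p^2-1$. Lemma \ref{lem_A3} then gives
\begin{equation}\label{eq_lambda}
\lambda_f(g)\neq0\qquad\text{for all }f\in H\setminus H_0\text{ and }g\in1+\Pi+\Pi^2\Ocal_\DD .
\end{equation}
In particular, the kernel of the linear form $f\mapsto\lambda_f(1+\Pi)$ on $H$ lies in $H_0$. So $H/H_0$ has dimension at most one.

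Suppose that the dimension is one. The group $\FF_{p^2}^\times\subseteq\Ocal_\DD^\times$ has order prime to $p$ and preserves $H$ and $H_0$. Hence it preserves a line $\FF_pf$ with $f\in H\setminus H_0$. It follows that $\FF_{p^2}^\times$ normalizes $\ker\lambda_f$. This kernel has index at most $p$ in $I_1$, so its image in $I_1/I_2\cong\FF_{p^2}$ is a non-zero subgroup. Conjugation by $c\in\FF_{p^2}^\times$ acts on $I_1/I_2$ as multiplication by $c^{1-p}$, and these scalars do not all lie in $\FF_p$. So the image is all of $I_1/I_2$. This contradicts \eqref{eq_lambda}, and we conclude that $H=H_0$.\qed

\end{document}
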